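\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\hat{\mathcal{N}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Complete and time-optimal spinor atom-molecule conversion
from vacuum fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how completely and how fast laser-induced three-body
recombination can convert a spin-1 condensate into atom-molecule pairs.
We treat the lossless many-body problem in the single-mode approximation,
for large atom numbers and arbitrary elastic collisions. Although vacuum
fluctuations start the reaction at a random time, we show that constant
fields matched to the collisions convert a fraction of the spin-zero atoms
arbitrarily close to one, while the spin-down state stays arbitrarily dark.
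We then obtain the exact maximum yield of all preprogrammed pulses with a
given duration and a given ceiling on the spin-down population. This optimum
is independent of the elastic collision parameters. We also show that the
stoichiometric yield can be approached for every magnetization, including
negative ones, and find the minimum time that this requires.
\end{abstract}

\maketitle

\section{Introduction}

Coherent chemistry in quantum degenerate gases has become an experimental
subject. Atom-molecule dark states \cite{Winkler} and the spin-selective
photoassociation (PA) of spin-1 atoms \cite{Kobayashi} have been
demonstrated. Stimulated three-body recombination was proposed in
Ref.~\cite{Borca}, signatures of its coherent form have been observed in
cesium \cite{Chin}, and its phase diagram was recently worked out
\cite{Bougas}.

Our starting point is a proposal by Jing, Deng, and Meystre \cite{JDM}. They
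combined spin exchange, $2A_0\to A_\uparrow+A_\downarrow$, with two-color PA,
$A_0+A_\downarrow\to A_0A_\downarrow$, into the effective recombination
$3A_0\to A_0A_\downarrow+A_\uparrow$. They found numerically that pairs form
stably if the magnetization is not negative and the laser follows the
instantaneous populations according to the dark-state condition
$\Omega\propto\sqrt{\rho_0\rho_+/\rho_g}$. For scalar condensates, pulse
design has been taken much further. Collisional shifts can be compensated by
chirps \cite{Ling}, exact passages are known \cite{Dorier,ZhuChen,Dou}, and
Zhu {\em et al.} have determined the ultimate time and energy bounds of the
two- and three-level mean-field models \cite{Zhu}.

All of these methods steer a single mean-field trajectory. A spin-zero
condensate, however, is a fixed point of the mean-field equations. It leaves
that point by amplifying vacuum fluctuations \cite{Klempt}, after a random
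delay familiar from superfluorescence \cite{Haake}. The populations at a
given time then vary macroscopically from shot to shot, and a pulse fixed in
advance cannot follow them. In the analogous problem of spontaneous
down-conversion, which is still being actively studied \cite{Chinni,Xing},
quantum fluctuations limit the conversion efficiency substantially
\cite{Fleischhauer}.

In this paper we show that the spinor reaction can nevertheless be driven to
completion without a seed or feedback, and we find its exact speed limit.
First, the constant fields of Eq.~(\ref{fields}) leave only a fraction
$O(\varepsilon^2)$ of the atoms unconverted, with $\varepsilon$ as small as
desired. Second, Eq.~(\ref{Yopt}) gives the best possible yield for any
duration and any degree of darkness; we prove both that it cannot be exceeded
and that it is reached. Third, negative magnetization is no obstacle, and
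Eq.~(\ref{Tmin}) gives the minimum conversion time of a magnetized sample.

Section II presents the model, describes the growth from vacuum, and treats
the conversion by constant fields and its dependence on magnetization.
Section III solves the optimal control problem. Section IV summarizes the
results and their limitations.

\section{The model}

In this section we reduce the many-body dynamics to a classical orbit with a
random delay. We then find fields for which that delay is harmless.

\subsection{Theoretical model}

We use the single-mode description of Ref.~\cite{JDM}, with the excited
molecular state eliminated and decay neglected. The operators $\hat a_{\pm}$,
$\hat a_0$, and $\hat g$ annihilate atoms and ground-state molecules, and
$\hat n_i$ ($i=+,0,-,g$) are the number operators. With $\hbar=1$, and with
the spin-exchange energy $|c_2|N$ of the $N$ atoms as the unit of energy,
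\begin{align}
\hat H={}&\frac{1}{2N}\sum_{ij}U_{ij}:\!\hat n_i\hat n_j\!:
+\,q(\hat n_++\hat n_-)+\Delta\hat n_g\nonumber\\
&+(\hat S+\Omega\hat P+{\rm H.c.}),\label{H}
\end{align}
where
\[
\hat S=\hat a_+^\dagger\hat a_-^\dagger\hat a_0^2/N,\qquad
\hat P=\hat g^\dagger\hat a_0\hat a_-/\sqrt N .
\]
Here $\Omega$ is the complex two-photon coupling, set by the bound-bound
laser, and $\Delta$ is the light-shifted detuning. The quadratic Zeeman shift
$q$ can be given either sign by microwave dressing \cite{Gerbier}. The sign
of $c_2$ in the exchange term is absorbed in $\hat a_+$.

The real symmetric matrix $U$ is arbitrary but independent of $N$. It
contains the elastic collisions of atoms and molecules and the shift due to
the free-bound laser. The equations of motion of Ref.~\cite{JDM} correspond
to $q=0$ and $U_{++}=U_{--}=-U_{+-}=U_{\pm0}={\rm sgn}\,c_2$, with that shift
added to $U_{-0}$ and the other independent elements zero.

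The populations per atom obey
\begin{equation}
\rho_++\rho_0+\rho_-+2\rho_g=1,\quad \rho_+-\rho_--\rho_g=\M,
\label{cons}
\end{equation}
and we abbreviate $x=\rho_+$, $y=\rho_g$, $z=\rho_-$. The difference and the
sum of Eqs.~(\ref{cons}) bound the yield $Y=\langle\hat n_g\rangle/N$ by
\begin{equation}
Y_{\max}=\min\{(1-\M)/3,\;1+\M\}.\label{Ymax}
\end{equation}
The initial state is a Fock state with $|\M|N<N$ atoms of spin up ($\M>0$) or
down ($\M<0$) and all others of spin zero. Since $\hat n_g$ is conserved for
$\Omega=0$, any yield becomes permanent when the coupling is turned off.

We shall use the standard classical limit \cite{Hepp,Zworski} in the
following form. Any sequence of states with $N\to\infty$ has a subsequence
along which all moments of $\hat a_i/\sqrt N$, $\hat g/\sqrt N$, and their
adjoints converge to those of a probability distribution of amplitudes
$\alpha_i$. For bounded, piecewise smooth, $N$-independent fields, this
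convergence persists uniformly on bounded time intervals, and the
distribution is transported by $i\dot\alpha_i=\partial h/\partial\bar\alpha_i$.
Here $\rho_i=|\alpha_i|^2$ and
\begin{equation}
h=\tfrac12\boldsymbol\rho\cdot U\boldsymbol\rho+q(x+z)+\Delta y
+2\re(S+\Omega P),\label{h}
\end{equation}
with $S=\bar\alpha_+\bar\alpha_-\alpha_0^2$ and
$P=\bar\alpha_g\alpha_0\alpha_-$. In particular,
\begin{equation}
\dot x=2\,\im S,\qquad |S|=\rho_0\sqrt{xz}.\label{xdot}
\end{equation}
The conserved quantities (\ref{cons}) generate the overall phase and the spin
rotations about the field axis. We identify amplitudes related by these two
symmetries, so that Eqs.~(\ref{cons}) may be used to rewrite $h$. Below, $c$
and $C$ denote positive constants independent of $N$ and of time.

\subsection{Growth from vacuum fluctuations}
\label{sec:growth}

For $\M=0$ the reaction takes a time of order $\ln N$, which the classical
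limit does not cover. We bridge this interval for constant fields and real
$\Omega$. The result is a many-mode, number-conserving version of the
random-delay picture \cite{Haake} and of the spreading of wave packets along
unstable manifolds \cite{Schubert}.

Let $\Nn=1+\hat n_++\hat n_-+\hat n_g$. We call an operator $O(\Nn^k)$ if it
changes the occupation numbers by bounded amounts and its Fock matrix
elements are at most $C\mathcal N^k$. Its matrix element between any two
states $\psi,\psi'$ is then at most
$C\|\Nn^{k/2}\psi\|\,\|\Nn^{k/2}\psi'\|$. For
\[
\hat b_1=\frac{\hat a_+^\dagger\hat a_0}{\sqrt N},\quad
\hat b_2=\frac{\hat a_0^\dagger\hat a_-}{\sqrt N},\quad
\hat b_3=\frac{\hat a_0^{\dagger2}\hat g}{N},
\]
direct commutation with $\hat n_0=N+O(\Nn)$ gives
\begin{gather}
[\hat b_j,\hat H]=\sum_kA_{jk}\hat b_k+N^{-1}O(\Nn^{3/2}),\label{lin}\\
A=\begin{pmatrix}-E_+&-1&0\\1&E_-&\Omega\\0&\Omega&E_g\end{pmatrix},\nonumber
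\end{gather}
where $E_\pm=q+U_{\pm0}-U_{00}$ and $E_g=\Delta+U_{g0}-2U_{00}$.

Suppose that $A$ has eigenvalues $\omega_0\pm i\lambda$ with $\lambda>0$; the
third is then real. Let $\hat Z_k=\sum_jV_{kj}\hat b_j$ be the normal modes,
with $\hat Z_1$ the growing one and $\sum_j|V_{1j}|^2=2$, and let $Z_1$ be
the classical counterpart of $\hat Z_1/\sqrt N$. The classical unstable
manifold of the spin-zero state is parametrized locally by $Z_1$, whose phase
is changed by spin rotations. Up to symmetries it therefore contains a single
outgoing orbit $\alpha^{\rm out}(\tau)$. We fix its time origin by
$e^{-2\lambda\tau}|Z_1|^2\to1$ for $\tau\to-\infty$.

We now show that {\em for all $N$ and $t\geq0$
\begin{equation}
\langle\Nn\rangle_t\le Ce^{2\lambda t},\label{apriori}
\end{equation}
and that at $t=(\ln N)/2\lambda+\tau$ the amplitudes are distributed, for
$N\to\infty$, as
\begin{equation}
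\alpha^{\rm out}\Big(\tau+\frac{\ln\xi}{2\lambda}\Big),\qquad
{\rm Prob}(\xi>a)=e^{-a}.\label{delay}
\end{equation}}

To prove Eq.~(\ref{apriori}), set
$\hat Q=\sum_k\hat Z_k^\dagger\hat Z_k+\Nn^2/N$. The sum is at least
$c\sum_j\hat b_j^\dagger\hat b_j$, a diagonal operator that exceeds $c\Nn$
for $n_0\ge N/2$. For $n_0<N/2$ the last term exceeds $\Nn/4$. Hence
$c\Nn\le\hat Q\le C\Nn$. In the identity
\[
\Nn\hat Q+\hat Q\Nn=2\Nn^{1/2}\hat Q\Nn^{1/2}
+[\Nn^{1/2},[\Nn^{1/2},\hat Q]]
\]
the double commutator is $O(1)$. It follows that
$\|\Nn\psi\|\le C\|\hat Q\psi\|$, that is, $\Nn^2\le C\hat Q^2$.
Equation~(\ref{lin}) then yields
\[
i[\hat H,\hat Q]\le2\lambda\hat Q+C\hat Q^2/N .
\]
For $0\le t'\le t$ let $R=Ne^{2\lambda(t'-t)}$ and $\hat J=\hat Q/(\hat Q+R)$.
The total time derivative of $\hat J$ is
\[
\frac{R}{\hat Q+R}\big(i[\hat H,\hat Q]-2\lambda\hat Q\big)\frac1{\hat Q+R}
\le\frac{CR}{N}\hat J^2\le\frac{CR}{N}\hat J .
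\]
Since $\int_0^tR\,dt'\le N/2\lambda$, Gronwall's inequality gives
$\langle\hat J\rangle_t\le C\langle\hat J\rangle_0\le Ce^{2\lambda t}/N$. At
$t'=t$ we have $\hat J\ge c\Nn/N$, which proves Eq.~(\ref{apriori}).

Next fix a complex number $\kappa$ and let
$\hat X=\bar\kappa e^{(i\omega_0-\lambda)t}\hat Z_1+{\rm H.c.}$ By
Eq.~(\ref{lin}) and $\Nn\le N+1$, its total time derivative is
$\dot X=e^{-\lambda t}N^{-1/2}O(\Nn)$. Also $\pm i[\hat X,\Nn]\le C\Nn$, so
that $e^{-ir\hat X}\Nn e^{ir\hat X}\le C\Nn$ for $|r|\le1$. With
Eq.~(\ref{apriori}) this gives
\[
\Big|\frac{d}{dt}\langle e^{i\hat X}\rangle\Big|
=\Big|\int_0^1\!dr\,\langle e^{ir\hat X}\dot Xe^{i(1-r)\hat X}\rangle\Big|
\le\frac{Ce^{\lambda t}}{\sqrt N}.
\]
At $t=0$ the moments of $\hat X$ converge to those of a vacuum quadrature of
variance $2|\kappa|^2$. Thus at $t=(\ln N)/2\lambda+\tau$
\begin{equation}
\limsup_{N\to\infty}\big|\langle e^{i\hat X}\rangle-e^{-|\kappa|^2}\big|
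\le Ce^{\lambda\tau}.\label{char}
\end{equation}
The phase $\omega_0t$ is immaterial, since the state has a definite
magnetization.

Now take any subsequence that has a classical limit at $\tau=0$. It defines a
random classical trajectory for all real $\tau$. By Eq.~(\ref{apriori}),
$\sum_{k\ge0}e^{\lambda k}x(-k)$ has a finite mean. Almost every trajectory
therefore approaches the spin-zero state exponentially as $\tau\to-\infty$,
and so lies on its unstable manifold. There the limit
$\xi=\lim_{\tau\to-\infty}e^{-2\lambda\tau}|Z_1|^2$ exists and fixes the
delay. By Eq.~(\ref{char}), $\xi$ is the squared modulus of a complex
Gaussian of unit variance. The limit is the same for all subsequences, which
proves Eq.~(\ref{delay}).

\subsection{Complete atom-molecule pair formation}

Equation~(\ref{delay}) suggests looking for an orbit that stays near complete
conversion much longer than the spread $1/\lambda$ of the delay. The obstacle
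is that collisions detune the reaction as it proceeds. We cancel this
detuning for all populations at once, using the atom-molecule interaction
induced by the PA light itself.

By Eqs.~(\ref{cons}),
$(\rho_+,\rho_0,\rho_-,\rho_g)={\bf r}+y{\bf d}+z{\bf k}$, where
\begin{gather*}
{\bf r}=(\M,1-\M,0,0),\\
{\bf d}=(1,-3,0,1),\qquad{\bf k}=(1,-2,1,0).
\end{gather*}
The collisional nonlinearity of the reaction is
$u=\frac12{\bf d}\cdot U{\bf d}$. In the rest of Sec.~II we assume $u\ne0$;
for the model of Ref.~\cite{JDM}, $u=-\frac52\,{\rm sgn}\,c_2$. For a small
$\varepsilon>0$ we choose
\begin{gather}
q=-\frac{u}{6\varepsilon^2},\qquad\Omega=\frac{u}{3\varepsilon},\nonumber\\
\Delta=-q-{\bf d}\cdot U{\bf r}-\frac u3(1-\M),\label{fields}
\end{gather}
so that $3\Omega^2=-2qu$. This choice completes a square in Eq.~(\ref{h}). Up
to a constant, and without approximation,
\begin{equation}
h=2q|\beta|^2+\ell z+2\re S,\qquad
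\beta=\alpha_--\varepsilon\alpha_g\bar\alpha_0,\label{square}
\end{equation}
where $\ell={\bf k}\cdot U({\bf r}+y{\bf d}+z{\bf k}/2)-2uy/3$ does not
depend on $\varepsilon$.

Our first result is that {\em for $\M=0$ and small $\varepsilon$ one has
$\lambda=\varepsilon+O(\varepsilon^2)$, and there is a duration
$T=(\ln N)/2\lambda+\tau_\varepsilon$, with $\tau_\varepsilon$ independent of
$N$, such that
\begin{gather}
\lim_{N\to\infty}Y=\tfrac13-O(\varepsilon^2),\nonumber\\
\limsup_{N\to\infty}\max_{t\le T}\frac{\langle\hat n_-\rangle}{N}
\le\frac{\varepsilon^2}{12}+O(\varepsilon^3).\label{result1}
\end{gather}}
The constants in this subsection depend only on $U$.

The eigenvalues $\omega$ of $A+E_+$ satisfy
\[
\omega^2=-\varepsilon^2(1+3\omega/u)(1-\ell_0\omega+\omega^2),
\]
where $\ell_0$ is the initial value of $\ell$. Two of the roots are
$\pm i\varepsilon+O(\varepsilon^2)$. This gives $\lambda$, and it remains to
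follow the orbit $\alpha^{\rm out}$.

The function $h/2q=z-2\varepsilon\re P+O(\varepsilon^2)$ is a polynomial in
$\varepsilon$ whose leading term rotates the phase of $\alpha_-$. Standard
averaging \cite{AKN} removes, order by order, the monomials that depend on
this phase, by canonical transformations generated by those same monomials.
It produces formal series $\tilde\alpha_i=\alpha_i+O(\varepsilon)$, with
polynomial coefficients, in terms of which $h$ contains $\tilde\alpha_-$ only
through $|\tilde\alpha_-|^2$. To first order $\tilde\alpha_-=\beta$. The
truncation $B$ of $\tilde\alpha_-$ after order $\varepsilon^6$ therefore
obeys exactly
\begin{equation}
B=\beta+\varepsilon^2B_1,\qquad i\dot B=\nu B+\varepsilon^5B_2.\label{B}
\end{equation}
Here $\nu$ is real, and $B_{1,2}$ are polynomials in $\varepsilon$ and the
amplitudes that transform like $\alpha_-$ under the two symmetries.

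Such polynomials vanish at the spin-zero state, which is invariant under spin
rotations. They also vanish for $\alpha_0=\alpha_-=0$, because these states
are invariant under the symmetry that multiplies $\alpha_0$ by $e^{2\pi i/3}$
and $\alpha_-$ by $e^{-2\pi i/3}$. Let $\sigma=1-3x$, so that
$\rho_0=\sigma+z$ and $y=x-z$. For $\sigma\ge0$ we conclude that
\begin{equation}
|B_{1,2}|\le C\sqrt{x(\sigma+z)}.\label{Bbound}
\end{equation}

Fix $\Lambda\ge1$, and consider the largest interval $(-\infty,\tau_*)$ on
which $\alpha^{\rm out}$ satisfies
\begin{equation}
\dot x>\varepsilon x\sigma^{3/2},\qquad\sigma>\Lambda\varepsilon^2.
\label{boot}
\end{equation}
It is not empty, since $\dot x/x\to2\lambda$ for $\tau\to-\infty$, and
$\tau_*$ is finite because $x$ is bounded. On this interval
\[
|B|\le C\varepsilon^5\!\int_{-\infty}^\tau\!\sqrt x\,d\tau'
\le2C\varepsilon^4\sqrt{x/\sigma}\le2C\varepsilon^2\sqrt{x\sigma}.
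\]
Equations~(\ref{B}) and (\ref{Bbound}) then give
$|\beta|\le C\varepsilon^2\sqrt{x(\sigma+z)}$. Since
$|\sqrt z-\varepsilon\sqrt{y\rho_0}|\le|\beta|$, we obtain
\begin{equation}
z=\varepsilon^2x\sigma[1+O(\varepsilon)],\qquad
|\beta|^2=O(\varepsilon^4x\sigma).\label{z}
\end{equation}
The energy (\ref{square}) vanishes on $\alpha^{\rm out}$, so that
$\re S=O(\varepsilon^2x\sigma)$. Equation~(\ref{xdot}) becomes
\begin{equation}
\dot x^2=4\varepsilon^2x^2\sigma^3
\big[1+O(\varepsilon)+O(\varepsilon^2/\sigma)\big],\label{rate}
\end{equation}
with constants independent of $\Lambda$. For a large fixed $\Lambda$ and
small $\varepsilon$, the first inequality (\ref{boot}) thus cannot fail at
$\tau_*$. The orbit must reach $\sigma=\Lambda\varepsilon^2$.

By Eq.~(\ref{rate}), the passage from $\sigma=4\Lambda\varepsilon^2$ to
$\Lambda\varepsilon^2$ lasts at least $c/\varepsilon^2$. Throughout it
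$y=\frac13-O(\varepsilon^2)$. Let $\tau_\varepsilon$ be its midpoint. The
shift $(\ln\xi)/2\lambda$ in Eq.~(\ref{delay}) leads out of this passage with
probability $O(e^{-c/\varepsilon})$, which proves the first line of
Eq.~(\ref{result1}). The second follows from Eq.~(\ref{z}) and
$x\sigma\le1/12$, the early times being covered by Eq.~(\ref{apriori}).

The long plateau is a three-body effect. It arises because the rate
(\ref{rate}) falls off as $\sigma^{3/2}$ when the spin-zero atoms run out.

\subsection{Role of magnetization}

We next show that {\em the limit (\ref{Ymax}) can be approached arbitrarily
closely for every $\M$}. The restriction to $\M\ge0$ in Ref.~\cite{JDM} is
thus a property of the pulse used there. For $\M\neq0$ the initial state
corresponds to a single classical point, and the ordinary classical limit
suffices.

During a short, strong PA pulse only the term $2\re(\Omega P)$ matters and
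$x$ is frozen. Starting from $y=0$,
\begin{equation}
\dot y=2|\Omega|\sqrt{y(x-\M-y)(1+\M-2x-y)},\label{pulse}
\end{equation}
so that $y$ can be brought arbitrarily close to the smaller positive root.
For $\M\le-1/2$ and $x=0$ this root is $1+\M=Y_{\max}$. For $-1/2<\M<0$ it is
$|\M|$, and the pulse empties the spin-down state.

In all remaining cases we may therefore start from $z=0$, with exactly one of
$x$ and $y$ nonzero, and apply the fields (\ref{fields}). In the averaged
variables, Eq.~(\ref{square}) reads
\[
h=[2q+O(1)]|\tilde\alpha_-|^2
+2\varepsilon\re(\bar{\tilde\alpha}_+\bar{\tilde\alpha}_g\tilde\alpha_0^3)
+O(\varepsilon^2),
\]
because $\beta=O(\varepsilon^2)$ at $\tilde\alpha_-=0$. By Eq.~(\ref{B}),
$\tilde\alpha_-$ remains $O(\varepsilon)$ for times of order $1/\varepsilon$.
On that time scale the other amplitudes follow the pure three-body term, at
zero energy, up to errors $O(\varepsilon)$. This gives
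\[
\dot y=2\varepsilon\sqrt{y(y+\M)}\,(1-\M-3y)^{3/2}.
\]
The initial point is not stationary, and $y$ rises monotonically to
$(1-\M)/3=Y_{\max}$.

\section{Time-optimal regime}

Constant fields convert the sample completely, but slowly. We now allow
arbitrary preprogrammed $\Omega(t)$, $\Delta(t)$, and $q(t)$, which may
depend on $N$, and any $U$, including $u=0$. We first take $\M=0$ and write
the duration as
\[
T=\tfrac12\ln(4N)+\tau,
\]
with $\tau$ fixed. For a given ceiling $\zeta>0$ on the spin-down population,
we call a sequence of pulses admissible if, as $N\to\infty$,
\begin{equation}
\frac1N\int_0^T\!|\Omega|\,dt\to0,\quad
\max_{t\le T}\Big\langle\Big(\frac{\hat n_-}{N}-\zeta\Big)_{\!+}\Big\rangle\to0,
\label{adm}
\end{equation}
where $(a)_+=\max(a,0)$. The ceiling is void for $\zeta\ge1/2$.

Our main result is that {\em the largest limiting yield of admissible pulses
is
\begin{equation}
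Y_{\rm opt}(\tau,\zeta)=\int_0^{1/3}\exp\big[-e^{-2\tau}W(x)\big]\,dx,
\label{Yopt}
\end{equation}
where $W(x)=x/(1-2x)$ for $x\le\zeta$, while for $x>\zeta$
\[
\ln\frac{W(x)}{W(\zeta)}=\frac{2}{\sqrt{3\zeta(1+\zeta)}}
\left[{\rm artanh}\sqrt{\frac{3x'}{1+\zeta}}\,\right]_{x'=\zeta}^{x'=x}.
\]
It is reached by modulating $\Omega$ alone.}

The function $W$ has a simple meaning. By Eq.~(\ref{xdot}), the largest value
of $\dot x$ allowed by the ceiling is
\begin{equation}
v(x)=2\sqrt{xz}\,(1-3x+z),\qquad z=\min(x,\zeta),\label{v}
\end{equation}
and $W$ solves $d\ln W/dx=2/v$ with $W\simeq x$ at small $x$.
Equation~(\ref{Yopt}) therefore says that a single pulse can make every
realization of the vacuum noise react at full speed and then stop at $x=1/3$.

For $\zeta\ge1/3$ and large $\tau$ the unconverted fraction is
\[
1-3Y_{\rm opt}\simeq\big(\tfrac34\ln3-\tfrac12\big)e^{-2\tau}.
\]
This expression is also an upper bound, so that $\tau=1.74$ suffices for
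$99\%$ conversion. In the dark limit $\zeta\to0$ at fixed
$\tau\sqrt\zeta>0$, one finds instead
$3Y_{\rm opt}\to\tanh^2(\tau\sqrt{3\zeta})$.

\subsection{Upper bound on the yield}
\label{sec:bound}

Consider first a fixed time $t_0$. We label the Fock states by
$(n_+,n_-,n_g)$ and compare $\hat H$ with
\[
\hat H_2=\sum_{i=\pm,g}E_i\hat n_i
+(\hat a_+^\dagger\hat a_-^\dagger+\Omega\hat g^\dagger\hat a_-+{\rm H.c.}).
\]
We drop the constant in $\hat H$ and extend it to the unphysical labels with
$n_0<0$ by $\sum E_i\hat n_i$. Then
$\hat H-\hat H_2=(1+|\Omega|)N^{-1}O(\Nn^2)$, uniformly in $q$ and $\Delta$.

Under $\hat H_2$ the state $\psi_2$ stays Gaussian, with $n_+=n_-+n_g$. The
spin-up mode is then in a phase-invariant Gaussian state, so that $n_+$ has a
thermal distribution. Its mean $\bar n$ obeys
\[
d\bar n/dt\le2|\langle\hat a_+\hat a_-\rangle|\le2\sqrt{\bar n(\bar n+1)},
\]
whence $\bar n\le\sinh^2t$ for every pulse. In particular $\|\Nn^2\psi_2\|$
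is uniformly bounded up to $t_0$. By Duhamel's formula and Eq.~(\ref{adm}),
the exact state at $t_0$ differs from $\psi_2$ by $o(1)$ in norm.

At later times we use the fact that only $\hat S$ and $\hat S^\dagger$ change
$n_+$. Let $\Pi_{nm}$ be the probability that $n_+=n$ and $n_-=m$. The
probability current from $n$ to $n+1$ satisfies
\begin{equation}
|j_n|\le\sum_mS_{nm}(\Pi_{nm}+\Pi_{n+1,m+1}),\label{current}
\end{equation}
where $S_{nm}=\sqrt{(n+1)(m+1)n_0(n_0-1)}/N$ and $n_0=N-3n+m$. This matrix
element increases with $m\le n$. For $1\le n\le N/3$ it follows that
\begin{equation}
2S_{nm}\le Nv(n/N)+C+C(m-\zeta N)_+ .\label{Snm}
\end{equation}

Let $\phi$ be a smooth nondecreasing function that rises from $0$ to $1$
within a compact interval below $\ln W(1/3)-2\tau$. For $t_0\le t\le T$
define
\[
f_t(n)=\phi\big(\ln[4NW(n/N)]-2t\big),
\]
with $f_t(0)=0$ and $f_t=1$ for $n\ge N/3$. This function varies only where
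$ce^{2t}\le n\le Ce^{2t}$. There, for large $t_0$,
\begin{equation}
f_t(n+1)-f_t(n)=\frac{2\phi'}{Nv(n/N)}+O(n^{-2}),\label{df}
\end{equation}
where $\phi'$ may be evaluated at either $n$ or $n+1$. We insert
Eqs.~(\ref{current})--(\ref{df}) in
\[
\frac{d}{dt}\langle f_t\rangle=-2\langle\phi'\rangle
+\sum_n[f_t(n+1)-f_t(n)]\,j_n .
\]
The terms in $\phi'$ cancel, leaving
\[
\frac{d}{dt}\langle f_t\rangle\le Ce^{-2t}
+C\big\langle(\hat n_-/N-\zeta)_+\big\rangle .
\]
The last term requires $n\ge m>\zeta N$, and so is present only for
$t\ge T-C$. By Eq.~(\ref{adm}) its integral tends to zero. Hence
\[
\langle f_T\rangle_T\le\langle f_{t_0}\rangle_{t_0}+Ce^{-2t_0}+o(1).
\]

For $N\to\infty$ we have $f_{t_0}(n)\to\phi(\ln4n-2t_0)$. The thermal average
of this increasing function is largest for $\bar n=\sinh^2t_0$. For that
distribution $4ne^{-2t_0}$ tends, as $t_0\to\infty$, to the exponential
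variable $\xi$. Letting $\phi$ approach a step, we find for every $0<x<1/3$
\[
\limsup_{N\to\infty}{\rm Prob}(n_+>xN)\le\exp[-e^{-2\tau}W(x)].
\]
Since $n_g\le\min(n_+,N/3)$, integration over $x$ proves
$\limsup Y\le Y_{\rm opt}$.

\subsection{Saturation of the bound}

To reach the bound, the fields must act as if they depended on $x$. We obtain
this dependence from rapid modulation, following the ideas of Lie-bracket
averaging \cite{Liu} and ensemble control \cite{Li,Agrachev}.

Call a real function $G$ {\em available} if the following holds for every
smooth $h_0$ that conserves the atom number and for every real $a$. The flow
of $h_0+aG$ can be approximated by flows of $h_0+2\re[\Omega(t)P]$ with
piecewise constant $\Omega$, uniformly in the initial point and on any
bounded time interval.

Clearly $\re P$ and $\im P$ are available. If $G_1$ and $G_2$ are available,
then so is their sum, by rapid alternation of $2G_1$ and $2G_2$. So is their
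Poisson bracket. Indeed, the flow of
\[
h_0+\sqrt{2\varpi}\,(G_1\cos\varpi t\pm G_2\sin\varpi t)
\]
converges uniformly, for $\varpi\to\infty$, to that of $h_0$ plus the bracket
with either sign \cite{Liu}, and at fixed $\varpi$ the modulation can be
approximated by steps. The available functions thus form a Lie algebra, whose
complexification we call $\mathcal L$.

For $\M=0$ we have $|P|^2=p$, with
\[
p(x,y)=yz\rho_0=y(x-y)(1-2x-y).
\]
Let a prime denote $\partial_y$ at fixed $x$. For any $F(x,y)$,
\[
\{P,F\}=iF'P,\qquad\{FP,\bar P\}=i(Fp)' .
\]
If $FP$ and $F_1P$ belong to $\mathcal L$, then so do $(F_1p)'$ and, taking
one more bracket, $F(F_1p)''P$. The choice $F_1=1$ shows that $F$ may be
multiplied by
\[
p''=6y+2x-2 .
\]
We can then choose $F_1=p''$, which allows multiplication by
$(p''p)''=p''^2+12p'$, and hence also by
\[
p''^2-12p'=4(7x^2-5x+1).
\]
The last polynomial has a nonzero derivative for $x<5/14$. The two displayed
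multipliers are therefore smooth coordinates on the region $x\le1/3$. By the
Weierstrass theorem, polynomials in them approximate any smooth $F(x,y)$
there, together with its derivatives. We can consequently add to $h$ any term
\begin{equation}
G=(F_1p)'+2\re(F_2P)\label{G}
\end{equation}
with smooth real $F_1$ and smooth complex $F_2$, to any accuracy, on
trajectories that stay in $x<1/3$.

Where $x$, $z$, and $\rho_0$ are positive, the two symmetries allow us to
take $\alpha_0$ and $\alpha_-$ positive. The remaining amplitudes
$\alpha_+=\sqrt xe^{-i\theta}$ and $\alpha_g=w$ are canonical:
\[
\dot x=-\partial_\theta h=2|S|\sin\theta,\quad
\dot\theta=\partial_xh,\quad i\dot w=\partial_{\bar w}h .
\]
On any compact part of this region we may set $F_1=G_0(x)/(z\rho_0)$ and
$F_2=F_0(x)/\sqrt{z\rho_0}$. Equation~(\ref{G}) becomes
\begin{equation}
G=G_0(x)+2\re[F_0(x)\bar w].\label{G0}
\end{equation}
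This term leaves $\dot x$ unchanged, adds $F_0$ to $i\dot w$, and adds
$\partial_xG$ to $\dot\theta$. Any smooth curve $\theta(x),w(x)$ can
therefore be made invariant. One solves the equation for $\dot w$ for $F_0$,
and then the equation for $\dot\theta$ for $dG_0/dx$.

We now fix a small $\delta>0$ and build the pulse in three stages.
Throughout, $\Delta=0$ and $q=U_{00}-(U_{+0}+U_{-0})/2$, so that $E_++E_-=0$.

In the first stage $\Omega=0$. Section~\ref{sec:growth} applies with
$\lambda=1$ and $\hat Z_1=\hat b_1+i\hat b_2$, and $|Z_1|^2\simeq4x$ at the
start of the outgoing orbit. We stop at $t=\frac12\ln(4N\delta^3)$ and
disregard the realizations with $\xi$ outside $[\delta,1/\delta]$, whose
probability is at most $2\delta$. By Eq.~(\ref{delay}) the others fill an arc
on which $w=0$ and, uniformly as $\delta\to0$,
\[
x=\xi\delta^3[1+o(1)].
\]
Energy conservation gives $\cos\theta=O(x)$ on this arc.

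For the second stage we extend the arc to a smooth curve ending at
$x=\frac13-\delta$, with $w\ge0$ and $0<z=x-w^2\le\zeta$. We keep $z$ close
to $\min(x,\zeta)$ and $\theta$ close to $\pi/2$, so that
$\dot x\ge(1-\delta)v(x)$ up to $x=\frac13-2\delta$. We then let $\theta$
decrease to zero at the end point, which no trajectory can cross. The term
(\ref{G0}) makes this curve invariant. Each trajectory satisfies
$d\ln W/dt\ge2(1-\delta)$ until it passes $\frac13-2\delta$. Just before the
time $T$ we thus have, as $\delta\to0$,
\[
W(x)\ge\min\{\xi e^{2\tau},W(1/3)\}-o(1).
\]

The third stage is arbitrarily short. A term (\ref{G0}) with a large
imaginary $F_0$ moves $w$ along the real axis to $\sqrt{(1-\delta)x}$ at
fixed $x$. This respects the ceiling and leaves $y=(1-\delta)x$.

Finally, we replace the terms $G$ by a sufficiently accurate pulse
$\Omega(t)$. Its shape and length are independent of $N$, so the classical
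limit applies. For $N\to\infty$ the mean excess over the ceiling is
$O(\delta)$, the first stage being covered by Eq.~(\ref{apriori}). The
average over $\xi$ gives a yield of at least $Y_{\rm opt}-o(1)$. Letting
$\delta$ tend to zero slowly enough with $N$ produces an admissible sequence
with $Y\to Y_{\rm opt}$. This completes the proof of Eq.~(\ref{Yopt}).

\subsection{Magnetized case}

For $\M\ne0$ the conversion time stays finite as $N\to\infty$. With no
restriction on the pulses or on $\rho_-$, {\em the largest limiting yield at
a fixed time $T>0$ is $\min\{[s(T)-\M]/2,\,Y_{\max}\}$, where
\begin{equation}
s(t)=|\M|\,\frac{|\M|+\cosh(2t\sqrt{1-\M^2})}
{1+|\M|\cosh(2t\sqrt{1-\M^2})}.\label{s}
\end{equation}}

To see this, let $s=2x-\M$, which initially equals $|\M|$.
Equations~(\ref{cons}) give $y+z=(s-\M)/2$ and $\rho_0\le1-s$. By
Eq.~(\ref{xdot}),
\[
\dot s\le2(1-s)\sqrt{s^2-\M^2},
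\]
and Eq.~(\ref{s}) is the fastest solution. Let $\mathcal T(s)$ be its inverse
function. The bound carries over to the many-body problem through
Eq.~(\ref{current}), now with $f_t=\phi(\mathcal T(s)-t)$ and $\phi$ rising
between $\delta$ and $2\delta$. Where $f_t$ varies, $\mathcal T$ is smooth,
and the cancellation of Sec.~\ref{sec:bound} leaves
$d\langle f_t\rangle/dt\le C/N$. Hence $s\le s(T+2\delta)$ with a probability
that tends to one, and $y\le(s-\M)/2$ bounds the yield.

The bound is reached by resonance locking \cite{Ling,Dorier}. For $\Omega=0$
and $2q(t)=-{\bf k}\cdot U\boldsymbol\rho(t)$, the diagonal terms do not
change the phase of $S$. Then $\re S$ stays zero and $s$ follows
Eq.~(\ref{s}). We stop just before $T$, or earlier once $s\ge(2+\M)/3$, and
apply the short pulse (\ref{pulse}).

For $\M>-1/2$ the minimum time for complete conversion is therefore
$\mathcal T((2+\M)/3)$, that is,
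\begin{equation}
T_{\min}=\frac{1}{2\sqrt{1-\M^2}}\,{\rm arcosh}\,\frac{2+3\M}{|\M|}.
\label{Tmin}
\end{equation}
It vanishes at $\M=-1/2$, below which no spin exchange is needed. For
$\M\to0$ it diverges as $\frac12\ln(4/|\M|)$, in line with the time
$\frac12\ln(4N)$ set by vacuum fluctuations.

\section{Summary and Conclusion}

We have solved the conversion problem for laser-induced three-body
recombination in a large spin-1 condensate, including the vacuum fluctuations
that start the reaction. The population-dependent dark-state condition of
Ref.~\cite{JDM} can be replaced by constant fields with $3\Omega^2=-2qu$,
which bring the yield arbitrarily close to $1/3$. The optimum over all
admissible pulses is Eq.~(\ref{Yopt}), whatever the elastic collisions. In
contrast to the mean-field bounds of Ref.~\cite{Zhu}, it applies to a state
with macroscopic number fluctuations. The stoichiometric limit can be
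approached at every magnetization.

These results concern the lossless single-mode model in the limit
$N\to\infty$, and we have not estimated the corrections at finite $N$. The
pulses that saturate Eq.~(\ref{Yopt}) use strong, nested modulations, so they
establish the limit rather than a practical way to reach it. The
constant-field scheme is simple, but it requires knowledge of the collision
parameters and molecules that live for many spin-exchange times. The optimum
in the presence of molecular loss or of a limited laser bandwidth remains to
be determined.

\end{document}
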